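\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\qn}{qn}

\begin{document}

\title{A Short Proof of a Quadratic Lower Bound\\ on the Queue-Number of Partial Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for the Queue-Number of Partial Orders}
\institute{}
\maketitle

\begin{abstract}
  Felsner, Ueckerdt, and Wille showed that for every $w>3$ some poset of
  width $w$ has queue-number at least $w^2/8$. We prove this by a single short
  induction, which adds one chain in each step and uses no auxiliary family of
  posets. The argument gives the stronger bound $\binom{w-1}{2}$, which is
  asymptotically within a factor of two of the known upper bound.
\end{abstract}

\section{Introduction}

Fix a linear order of the vertices of a graph. Edges $u_1v_1,\ldots,u_tv_t$ form
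a \emph{rainbow} of size $t$ if their ends appear in the order
$u_1,\ldots,u_t,v_t,\ldots,v_1$. An edge set with no rainbow of size two is a
\emph{queue}. Heath and Rosenberg~\cite{HR} showed that the least number of
queues covering all edges equals the size of a largest rainbow.

For a finite poset $P$, the edges are the \emph{covers}, that is, the relations
$u<v$ with no element strictly between $u$ and $v$, and the vertex order has to
be a linear extension of $P$. Writing $r(L)$ for the size of a largest rainbow of
covers in a linear extension $L$, the \emph{queue-number} of $P$ is
$\qn(P)=\min_L r(L)$. The \emph{width} of $P$ is the size of a largest antichain.

Heath and Pemmaraju~\cite{HP} proved that $w^2$ queues suffice for posets of
width~$w$ and conjectured that $w$ queues do. This is true for $w=2$, by a result
of Knauer, Micek, and Ueckerdt~\cite{KMU}. Alam et al.~\cite{ABGKP} disproved it
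for all $w\geq3$ and lowered the upper bound to $(w-1)^2+1$. The order of growth
was settled by Felsner, Ueckerdt, and Wille~\cite{FUW}, whose posets need
$w^2/8$ queues for every $w>3$. Later work has concerned 2-dimensional posets,
for which Pupyrev~\cite{Pup} obtained the lower bound $2(w-1)$ and
Zhang~\cite{Zha} recently obtained $(1/4-o(1))w^2$.

We give a short proof of the theorem of~\cite{FUW}, in a stronger form.

\begin{theorem}\label{thm:main}
  For each $w\geq1$, some poset $P_w$ of width $w$ satisfies
  \[
    \qn(P_w)\geq\binom{w-1}{2}.
  \]
  In particular, $\qn(P_w)\geq w^2/8$ whenever $w>3$.
\end{theorem}

The proof in~\cite{FUW} builds two recursive families, each with its own
induction: the posets of large queue-number, and 2-dimensional ``reinforcement
posets'' that are inserted into them together with their duals. Zhang's proof
uses the reinforcement posets and two further, mutually recursive families. We
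use one family and one inequality, and need neither duals, nor realizers, nor a
distinction by the parity of $w$.

Several ingredients are inherited. From~\cite{FUW} we take the matching into a
chain that turns a reversed set into a rainbow, and the use of an incomparable
element to enlarge a reversed set. The case distinction on the position of such
an element is their ``symmetry trick'', which has a precursor in~\cite{KMU}.
Adding just one chain, with an incoming and an outgoing matching, is due to
Pupyrev~\cite{Pup}. Both he and Zhang~\cite{Zha} trade reversed sets against
rainbows, and we verify covers as Zhang does. What is new is to carry
\emph{any number} of reference linear extensions through the induction, in a
plain sum. Together with the pigeonhole principle, this lets the poset of the
previous step serve as its own reinforcement.

\section{Preliminaries}

Let $L$ and $L'$ be linear orders of the same set. A subset is \emph{reversed} if
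$L$ and $L'$ list it in opposite orders, and $d(L,L')$ denotes the largest size
of a reversed subset. A single element counts as reversed.

The \emph{series composition} of copies $Q_1,\ldots,Q_N$ of a poset $Q$ puts all
of $Q_i$ below all of $Q_j$ for $i<j$. It has the same width as $Q$, it keeps the
covers of each copy, and its linear extensions list the copies one after another.

Finally, a relation $u<v$ is a cover if $u$ and $v$ are consecutive in some
linear extension.

\section{Proof of Theorem~\ref{thm:main}}

The statement that we prove by induction is the following.

\begin{lemma}\label{lem:sum}
  For all $w\geq1$ and $k\geq0$ there is a poset $P$ of width $w$ with linear
  extensions $L_1,\ldots,L_k$, not necessarily distinct, such that every linear
  extension $L$ of $P$ satisfies
  \[
    r(L)+\sum_{j=1}^k d(L,L_j)\;\geq\;\binom{w-1}{2}+kw.
  \]
\end{lemma}

Theorem~\ref{thm:main} is the case $k=0$. For its second claim, note that
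$w\geq4$ implies $w-1>w-2\geq w/2$, and hence $\binom{w-1}{2}\geq w^2/8$.

Each step of the induction spends one of the reference extensions, converting its
term of the sum into rainbow edges. Of the remaining terms $d(L,L_j)$, all but at
most one increase.

\subsection{The construction for Lemma~\ref{lem:sum}}

We use induction on $w$, for all $k$ simultaneously. For $w=1$ take a single
element; both sides equal $k$.

Let the poset $Q$ with linear extensions $M_0,\ldots,M_k$ satisfy the lemma for
$(w,k+1)$. We construct $P$ for $(w+1,k)$. Let $S$ be the series composition of
$N=(k+2)(|Q|!+1)$ copies of $Q$, and let $S_j$ be the linear extension of $S$
that orders every copy by $M_j$. Write $S_0=s_1,\ldots,s_n$. To obtain $P$, add
to $S$ a chain
\[
  C:\quad x_1<\cdots<x_n<b_0<\cdots<b_k<y_1<\cdots<y_n
\]
and the relations $x_i<s_i<y_i$ for all $i$, and take the transitive closure; see
Fig.~\ref{fig:step}. We call $b_0,\ldots,b_k$ the \emph{markers}. For
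$j=1,\ldots,k$, the linear extension $L_j$ is the chain $C$ with the block $S_j$
inserted between $b_{j-1}$ and $b_j$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}
    \foreach \c in {3.55,5,6.45}{
      \draw[rounded corners,fill=gray!15] (\c-0.48,1.25) rectangle (\c+0.48,1.75);
    }
    \draw[thick] (0,0) -- (10,0);
    \foreach \i/\p in {0/3.3,1/3.8,2/4.75,3/5.25,4/6.2,5/6.7}{
      \draw[gray] (0.5*\i,0) -- (\p,1.5) -- (7.5+0.5*\i,0);
      \fill (0.5*\i,0) circle (1.5pt);
      \fill (\p,1.5) circle (1.5pt);
      \fill (7.5+0.5*\i,0) circle (1.5pt);
    }
    \foreach \p in {4,5,6}{ \draw[fill=white] (\p,0) circle (2pt); }
    \node at (4.275,1.5) {$<$};   \node at (5.725,1.5) {$<$};
    \node at (3.55,2.05) {$Q_1$}; \node at (5,2.05) {$\cdots$};
    \node at (6.45,2.05) {$Q_N$};
    \node at (0,-0.35) {$x_1$};   \node at (1.25,-0.35) {$\cdots$};
    \node at (2.5,-0.35) {$x_n$};
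    \node at (4,-0.35) {$b_0$};   \node at (5,-0.35) {$\cdots$};
    \node at (6,-0.35) {$b_k$};
    \node at (7.5,-0.35) {$y_1$}; \node at (8.75,-0.35) {$\cdots$};
    \node at (10,-0.35) {$y_n$};
  \end{tikzpicture}
  \caption{The poset $P$, with all relations directed from left to right.}
  \label{fig:step}
\end{figure}

The two sequences
\begin{gather*}
  x_1,s_1,\ldots,x_n,s_n,\ b_0,\ldots,b_k,\ y_1,\ldots,y_n,\\
  x_1,\ldots,x_n,\ b_0,\ldots,b_k,\ s_1,y_1,\ldots,s_n,y_n
\end{gather*}
respect all the defining relations. Hence $P$ is a poset, and all $x_is_i$ and
$s_iy_i$ are covers. Within $C$, only the $x_i$ lie below elements of $S$ and
only the $y_i$ lie above elements of $S$. So $S$ keeps its order and its covers,
and $b_0$ is incomparable to all of $S$. As $C$ is a chain, $P$ has width exactly
$w+1$.

\medskip
Now let $L$ be any linear extension of $P$. The markers cut $L$ into $k+2$
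\emph{gaps}. Each marker splits at most one copy of $Q$, so at least
$N-(k+1)>(k+2)\,|Q|!$ copies are not split. By the pigeonhole principle, two of
them, $Q'$ before $Q''$, lie in the same gap and are ordered by $L$ according to
the same linear extension $M$ of $Q$.

\paragraph{The rainbow grows.}
Let $t=d(M,M_0)$. Each of $Q'$ and $Q''$ contains $t$ elements that appear in $L$
as $s_{i_1},\ldots,s_{i_t}$ with $i_1>\cdots>i_t$. If $b_0$ comes after the two
copies, so do all $y_i$, and we choose these elements in $Q'$. Otherwise $b_0$
and all $x_i$ come before the two copies, and we choose them in $Q''$.
Accordingly, $L$ contains the pattern
\[
  s_{i_1},\ldots,s_{i_t},\ Q'',\ y_{i_t},\ldots,y_{i_1}
  \qquad\text{or}\qquad
  x_{i_t},\ldots,x_{i_1},\ Q',\ s_{i_1},\ldots,s_{i_t}.
\]
In both patterns a rainbow of $t$ covers encloses a copy of $Q$ ordered by $M$.
Thus
\begin{equation}\label{eq:r}
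  r(L)\geq r(M)+d(M,M_0).
\end{equation}

\paragraph{The reversed sets grow.}
For $1\leq j\leq k$, the copy $Q'$ contains a set of size $d(M,M_j)$ that is
reversed with respect to $L$ and $L_j$. In $L_j$ this copy lies between $b_{j-1}$
and $b_j$. If in $L$ it lies before $b_{j-1}$, we can add $b_{j-1}$ to the
reversed set, and if it lies after $b_j$, we can add $b_j$. Since $Q'$ lies in a
single gap of $L$, one of these applies for all but at most one $j$. Thus
\begin{equation}\label{eq:d}
  \sum_{j=1}^k d(L,L_j)\geq\sum_{j=1}^k d(M,M_j)+k-1.
\end{equation}

Adding \eqref{eq:r} and \eqref{eq:d} and applying the induction hypothesis to $M$
gives
\[
  r(L)+\sum_{j=1}^k d(L,L_j)
  \geq\binom{w-1}{2}+(k+1)w+k-1
  =\binom{w}{2}+k(w+1).
\]
This proves Lemma~\ref{lem:sum}, and with it Theorem~\ref{thm:main}.\qed

\section{Conclusions}

One induction suffices for the quadratic lower bound, and it raises the leading
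constant to $1/2$. Three questions are left open by this argument.

\begin{itemize}
\item The largest queue-number of a poset of width $w$ lies between
  $\binom{w-1}{2}$ and $(w-1)^2+1$. The leading constant asked for in~\cite{FUW}
  is therefore between $1/2$ and $1$. Is either end of this range the truth?
\item We make no claim about the dimension of our posets. For 2-dimensional
  posets the constant lies between $1/4$~\cite{Zha} and $1/2$~\cite{Pup}. Can
  $1/2$ be attained in dimension two?
\item The pigeonhole step makes our posets much larger than those of~\cite{FUW},
  which have $\Theta(2^w)$ elements. Can a poset of width $w$ with a number of
  elements polynomial in $w$ have queue-number $\Omega(w^2)$?
\end{itemize}

\end{document}
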